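\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{paralist}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{pr}[thm]{Problem}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\kk{\mathbb{K}}
\DeclareMathOperator\gcr{gcr}
\DeclareMathOperator\mtr{mtr}
\DeclareMathOperator\Gr{Gr}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\ext{ext}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}

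\begin{document}

\title{Arbitrarily Many Typical Ranks in Matrix Completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix the positions of the specified entries of a partial matrix. Over the complex numbers, almost all choices of these entries give the same minimal completion rank $r$. Over the real numbers several ranks, called typical, can occur with positive probability, but no pattern with more than two typical ranks was known. We show that every positive integer is the number of typical ranks of an explicit pattern, which solves a problem of Bernstein, Blekherman, and Sinn. We also find the order of growth in two settings. Among all patterns with at most $u$ unspecified entries, the largest number of typical ranks is of order $\sqrt u$. Among patterns of generic completion rank $r$ whose unspecified entries form diagonal blocks, it is of order $\sqrt r$.
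\end{abstract}

\maketitle

\section{Introduction}

In low-rank matrix completion one is given some entries of an $m\times n$ matrix and looks for values of the others that make the rank as small as possible. This minimum is the \emph{completion rank}. The data in applications are usually real \cite{CR}, whereas the algebraic theory of the problem works over the complex numbers \cite{KTT,KNN}. This paper is about how far apart the real and the complex answers can be.

The positions of the specified entries are the edges of a bipartite graph $G$ whose vertices are the rows and the columns. Almost all complex partial matrices with pattern $G$ share one completion rank, the \emph{generic completion rank} $\gcr(G)$. An integer is a \emph{typical rank} of $G$ if it is the real completion rank of all real partial matrices in some non-empty open set. We write $\mtr(G)$ for the maximal typical rank.

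Here is what is known. Bernstein, Blekherman, and Sinn \cite{BBS} showed that the typical ranks are the integers from $\gcr(G)$ to $\mtr(G)$, that $\mtr(G)\le 2\gcr(G)-1$, and that $4\times4$ matrices with unspecified diagonal have typical ranks $2$ and $3$. They asked for a family of bipartite graphs with a growing number of typical ranks and, as a first step, for one graph with three \cite[Problems 1.1 and 1.2]{BBS}. Dressler and Krone \cite{DK} classified the $n\times n$ patterns with typical rank $n-1$ and determined the typical ranks for the unspecified diagonal when $n<9$. They name the existence of a pattern with three typical ranks as a major remaining question. Unboundedly many typical ranks do occur for binary forms \cite{Ble} and for \emph{symmetric} completion \cite{BBS,BBL}. The symmetric examples rely on definite matrices, and those arguments break down when the completion need not be symmetric.

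\subsection{Main Results in Detail}

For positive integers $p$ and $q$, let $G_{p,q}$ be the pattern of square matrices of size $3p+q$ in which the unspecified entries are $q$ diagonal entries and three $p\times p$ diagonal blocks. Thus $G_{1,1}$ is the $4\times4$ pattern with unspecified diagonal. In Section~\ref{sec:many} we find all typical ranks of $G_{p,p}$.

\begin{thm*}[Theorem \ref{thm:main}]
The typical ranks of $G_{p,p}$ are exactly the integers $r$ with
\[
\left\lceil\frac{5p-\sqrt p}{2}\right\rceil\le r\le\left\lceil\frac{5p}{2}\right\rceil .
\]
\end{thm*}

For instance, the $36\times36$ pattern $G_{9,9}$ has the three typical ranks $21$, $22$, and $23$. More generally, every interval that starts late enough occurs.

\begin{cor*}[Corollary \ref{cor:interval}]
For all $g\ge1$ and $r\ge(2g-1)(5g-3)$ there is a bipartite graph whose typical ranks are exactly $r,r+1,\dots,r+g$.
\end{cor*}

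The proof compares $G_{p,p}$ with the pattern in which only the three large blocks are unspecified. Over $\C$, freeing $p$ more diagonal entries lowers the rank by about $\sqrt p/2$. Over $\R$ there is an open set on which it does not lower the rank at all. The reason is that each of these entries selects a real line in $\C$, and such a line is transverse to its rotation by a right angle.

We call $G$ a \emph{block pattern} if its unspecified entries form rectangular blocks, no two of which share a row or a column. Our examples are block patterns with $\mtr(G)-\gcr(G)$ asymptotic to $\sqrt{\gcr(G)/10}$. In Section~\ref{sec:bounds} we show that this order is the largest possible in the class.

\begin{thm*}[Theorem \ref{thm:upper}]
A block pattern with generic completion rank $r$ has maximal typical rank at most $r+4\sqrt r+3$.
\end{thm*}

If patterns are measured by their number of unspecified entries, we obtain the correct order for \emph{all} bipartite graphs.

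\begin{thm*}[Theorem \ref{thm:unknowns}]
Let $T(u)$ be the largest number of typical ranks of a bipartite graph with at most $u$ unspecified entries. Then
\[
\tfrac1{28}\sqrt u< T(u)\le\sqrt u+1 .
\]
\end{thm*}

The lower bound comes from $N\times N$ patterns that agree with the unspecified diagonal outside $O(\sqrt N)$ rows and columns. The unspecified diagonal itself was suggested in \cite{BBS} as a source of many typical ranks, and it was known to have more than one only for $N=4$. For this pattern we prove a weaker statement.

\begin{prop*}[Proposition \ref{prop:crown}]
If $N$ is an even square, then $N\times N$ matrices with unspecified diagonal have at least two typical ranks.
\end{prop*}

\subsection{Open problems and conjectures}

Our proof of Theorem~\ref{thm:upper} uses the block structure, but we expect the order of the bound to be the same without it.

\begin{conj}
There is a constant $c$ such that $\mtr(G)\le\gcr(G)+c\sqrt{\gcr(G)}$ for every bipartite graph $G$.
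\end{conj}

We do not settle the following special case of \cite[Problem 1.1]{BBS}.

\begin{pr}
Decide whether the number of typical ranks of $N\times N$ matrices with unspecified diagonal is bounded.
\end{pr}

\section{Preliminaries}\label{sec:prelim}

Let $G=(R\cup C,E)$ be a bipartite graph with $|R|=m$ and $|C|=n$, and let $\kk$ be $\R$ or $\C$. The space of $G$-partial matrices is $\kk^E$, and $\pi_G\colon\kk^{m\times n}\to\kk^E$ forgets the unspecified entries. Topological terms refer to the Euclidean topology unless we say otherwise. The partial matrices of a given completion rank form a constructible set over $\C$ and a semialgebraic set over $\R$. Hence $\gcr(G)\le r$, respectively $\mtr(G)\le r$, if and only if the partial matrices of completion rank at most $r$ are dense in $\C^E$, respectively in $\R^E$. We use throughout that the typical ranks are the integers from $\gcr(G)$ to $\mtr(G)$ \cite[Proposition 2.8]{BBS}.

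The first two lemmas collect standard facts; compare \cite[Sections 2 and 4]{BBS}.

\begin{lem}\label{lem:basic}
Let $v$ be a vertex of $G$.
\begin{enumerate}[(a)]
\item Passing to a subgraph increases neither $\gcr$ nor $\mtr$.
\item We have $\gcr(G)\le\gcr(G-v)+1$.
\item If $\deg v\le r$ and $\mtr(G-v)\le r$, then $\mtr(G)\le r$.
\item If $\gcr(G)\le r\le\min\{m,n\}$, then $G$ contains no $K_{r+1,r+1}$, and $|E|\le r(m+n-r)$. The last inequality says that at least $(m-r)(n-r)$ entries are unspecified.
\end{enumerate}
\end{lem}

\begin{proof}
Coordinate projections map dense sets to dense sets, and one row or column adds at most one to the rank. This gives (a) and (b). For (c), say $v$ is a column. Any $(G-v)$-partial matrix can be approximated by the specified entries of a product $UW$ in which $U$ has $r$ columns. After a perturbation, any $r$ or fewer rows of $U$ are independent, so we can append a column to $W$ that produces the specified entries of column $v$. Part (d) holds because a generic square matrix is invertible and the matrices of rank at most $r$ form a variety of dimension $r(m+n-r)$.
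\end{proof}

In the next lemma we view $\C^E$ as the space of matrices supported on $E$.

\begin{lem}\label{lem:tangent}
We have $\gcr(G)\le r$ if and only if there are subspaces $X\subseteq\C^m$ and $Y\subseteq\C^n$ of codimension at most $r$ with $\C^E\cap(X\otimes Y)=0$. For $r\le\min\{m,n\}$, this holds if and only if the tensors $x_i\otimes y_j$ with $(i,j)\notin E$ span $\C^{m-r}\otimes\C^{n-r}$ for generic vectors $x_i\in\C^{m-r}$ and $y_j\in\C^{n-r}$.
\end{lem}

\begin{proof}
We may assume $r<\min\{m,n\}$, and we may shrink $X$ and $Y$ to codimension exactly $r$. At a matrix of rank $r$ with left kernel $X$ and right kernel $Y$, the tangent space to the variety of matrices of rank at most $r$ is the annihilator of $X\otimes Y$. So $\pi_G$ maps it onto $\C^E$ if and only if $\C^E\cap(X\otimes Y)=0$. The first claim follows by generic smoothness. For the second, let $X$ and $Y$ be the column spans of the matrices with rows $x_i$ and $y_j$. Then $X\otimes Y$ consists of the matrices $(\sigma(x_i\otimes y_j))_{i,j}$, where $\sigma$ is a linear functional on $\C^{m-r}\otimes\C^{n-r}$.
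\end{proof}

\begin{defi}
We call $G$ a \emph{block pattern} with block sizes $(a_1,b_1),\dots,(a_t,b_t)$ if there are partitions $R=R_1\sqcup\dots\sqcup R_t$ and $C=C_1\sqcup\dots\sqcup C_t$ with $|R_i|=a_i$ and $|C_i|=b_i$ such that the set of unspecified entries is $\bigcup_i R_i\times C_i$. Parts may be empty, so fully specified rows and columns are allowed.

A \emph{$G$-tuple} over $\kk$ is a tuple $\varphi$ of linear maps
\[
\varphi_i=(\beta_i,\alpha_i)\colon\kk^n\to\kk^{b_i}\oplus\kk^{a_i},\qquad i=1,\dots,t.
\]
A subspace $V\subseteq\kk^n$ is \emph{admissible} for $\varphi$ if $\dim\varphi_i(V)\le b_i$ for all $i$.
\end{defi}

A single partial matrix of large completion rank says nothing about typical ranks, because nearby partial matrices may have completions of small rank with very large entries. The following lemma removes this difficulty by replacing completions with points of a Grassmannian, which is compact. Given a $G$-tuple, stack the $\beta_i$ into an $n\times n$ matrix $\beta$ and the $\alpha_i$ into an $m\times n$ matrix $\alpha$. When $\beta$ is invertible, put $\rho(\varphi)=\pi_G(\alpha\beta^{-1})$.

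\begin{lem}\label{lem:dictionary}
Let $G$ be a block pattern and let $0\le k\le n$. The partial matrices of completion rank at most $n-k$ are dense in $\kk^E$ if and only if every $G$-tuple over $\kk$ has an admissible subspace of dimension $k$. Moreover, if $\varphi$ has no such subspace and $\rho(\varphi)$ is defined, then all partial matrices near $\rho(\varphi)$ have completion rank greater than $n-k$.
\end{lem}

\begin{proof}
The map $\rho$ is defined on a dense open set of tuples, and it is continuous, open, and surjective. The completions of $\rho(\varphi)$ are the matrices
\begin{equation}\label{eq:completion}
M=\alpha\beta^{-1}-\diag(X_1,\dots,X_t),\qquad X_i\in\kk^{a_i\times b_i}.
\end{equation}
We have $M\beta v=0$ if and only if $\varphi_i(v)$ lies in the graph of $X_i$ for every $i$. This graph has dimension $b_i$, so $\beta^{-1}(\ker M)$ is admissible.

Admissibility is a closed condition on the pair $(\varphi,V)$ and $\Gr_k(\kk^n)$ is compact. Therefore the tuples with no admissible subspace of dimension $k$ form an open set. If it is non-empty, then its image under $\rho$ is a non-empty open set of partial matrices of completion rank greater than $n-k$. This proves one implication and the last assertion.

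Conversely, suppose that every tuple has an admissible subspace of dimension $k$. Write a given partial matrix as $\rho(\varphi)$, let $V$ be such a subspace for $\varphi$, and choose subspaces $Z_i\supseteq\varphi_i(V)$ of dimension $b_i$. Graphs of linear maps are dense in the Grassmannian, so there are invertible $g_i$ arbitrarily close to the identity such that $g_iZ_i$ is the graph of some $X_i$. For the tuple $\varphi'=(g_i\varphi_i)_i$, formula \eqref{eq:completion} gives a completion of $\rho(\varphi')$ whose kernel has dimension at least $k$. Since $\rho(\varphi')$ is arbitrarily close to $\rho(\varphi)$, density follows.
\end{proof}

\section{Bipartite graphs with many typical ranks}\label{sec:many}

Recall that $G_{p,q}$ is the block pattern with $q$ blocks of size $(1,1)$ and three blocks of size $(p,p)$. Set $N=3p+q$. We write a $G_{p,q}$-tuple as
\[
\varphi_1,\dots,\varphi_q\colon\kk^N\to\kk^2,\qquad\psi_1,\psi_2,\psi_3\colon\kk^N\to\kk^{2p}.
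\]
A subspace $V$ is admissible if $\dim\varphi_j(V)\le1$ for all $j$ and $\dim\psi_i(V)\le p$ for all $i$.

\subsection{The generic completion rank}

The three large blocks contribute less than their number of entries suggests, and the next lemma computes exactly how much.

\begin{lem}\label{lem:three}
Let $3p/2\le k\le2p$, and let $P_1,P_2,P_3,Q_1,Q_2,Q_3$ be generic $p$-dimensional subspaces of $\C^k$. Then $\Sigma=\sum_i P_i\otimes Q_i$ has codimension $(2k-3p)^2$ in $\C^k\otimes\C^k$.
\end{lem}

\begin{proof}
Put $d=2k-3p$ and $e=2p-k$, so that $k=3e+2d$ and $p=2e+d$. The spaces $P_i\cap P_j$ and $Q_i\cap Q_j$ have dimension $e$ for $i\ne j$, and $P_1\cap P_2\cap P_3=0$. Given $z_{ij}\in(P_i\cap P_j)\otimes(Q_i\cap Q_j)$, the triple
\[
(z_{12}+z_{13},\ z_{23}-z_{12},\ -z_{13}-z_{23})
\]
lies in the kernel of the sum map $\bigoplus_i P_i\otimes Q_i\to\Sigma$. If the triple is zero, then $z_{12}=z_{23}=-z_{13}$ lies in $(P_1\cap P_2\cap P_3)\otimes\C^k=0$. Hence $\dim\Sigma\le3p^2-3e^2=k^2-d^2$.

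By semicontinuity it remains to find one choice of subspaces with $\dim\Sigma=k^2-d^2$. Write $\C^k=F_{12}\oplus F_{13}\oplus F_{23}\oplus D$ with $\dim F_{ij}=e$ and $D=\C^d\oplus\C^d$. Let $D_1$ and $D_2$ be the two summands of $D$ and let $D_3$ be the diagonal. Take $P_i=Q_i$ to be the sum of $D_i$ and the two spaces $F_{jl}$ with $i\in\{j,l\}$. Any two pairs of indices have an index in common, so $\Sigma$ contains all nine products $F_{ij}\otimes F_{i'j'}$. Since $D_i+D_j=D$ for $i\ne j$, it also contains $F_{ij}\otimes D$ and $D\otimes F_{ij}$. The remaining summand $D\otimes D$ has dimension $4d^2$. It meets $\Sigma$ in $\sum_i D_i\otimes D_i$, which is a direct sum of dimension $3d^2$.
\end{proof}

\begin{prop}\label{prop:gcr}
For $1\le q\le p^2$ we have $\gcr(G_{p,q})=N-\lfloor(3p+\sqrt q)/2\rfloor$.
\end{prop}

\begin{proof}
Let $3p/2\le k\le 2p$ and apply Lemma~\ref{lem:tangent} with $r=N-k$. The tensors from the three large blocks span the space $\Sigma$ of Lemma~\ref{lem:three}. The small blocks contribute $q$ independently chosen generic tensors of rank one. Tensors of rank one span $\C^k\otimes\C^k$, so each of these lowers the codimension by one for as long as it is positive. Therefore
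\[
\gcr(G_{p,q})\le N-k\quad\text{if and only if}\quad(2k-3p)^2\le q.
\]
The number $k_0=\lfloor(3p+\sqrt q)/2\rfloor$ lies between $3p/2$ and $2p$, and it is the largest $k$ satisfying the inequality on the right. This proves the claim if $k_0<2p$. If $k_0=2p$, then rank $N-2p-1$ is excluded by Lemma~\ref{lem:basic}(d), because only $3p^2+q<(2p+1)^2$ entries are unspecified.
\end{proof}

\subsection{The maximal typical rank}

We begin with an upper bound that makes no use of the freedom in the small blocks.

\begin{lem}\label{lem:easy}
We have $\mtr(G_{p,q})\le N-\lfloor3p/2\rfloor$.
\end{lem}

\begin{proof}
Fix a real tuple, and let $U$ be the common kernel of the first coordinates of $\varphi_1,\dots,\varphi_q$. Then $\dim U\ge3p$, so $\dim(U\cap\ker\psi_i)\ge p$ for each $i$. Choose a subspace of dimension $\lfloor p/2\rfloor$ in each of these three intersections. Their sum lies in a subspace $V\subseteq U$ of dimension $p+\lfloor p/2\rfloor$. This $V$ is admissible, and Lemma~\ref{lem:dictionary} applies.
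\end{proof}

The lower bound is where the real numbers enter. We state it in the generality needed in Section~\ref{sec:diagonal}. By a \emph{sum of lines} we mean a subspace $L=\ell_1\oplus\dots\oplus\ell_q$ of $(\R^2)^q$ in which each $\ell_j$ is a line through the origin in the $j$th factor.

\begin{lem}\label{lem:real}
Let $H$ be a real vector space of dimension $2p$ with an automorphism $J$. Let $W\subseteq(\R^2)^q$ be a subspace of dimension $p+q$, let $\tau\colon W\to H$ be linear, and let $a\ge0$ be an integer. Suppose that every sum of lines $L$ satisfies the following:
\begin{enumerate}[(a)]
\item the space $\Lambda=\tau(L\cap W)$ has $\Lambda\cap J\Lambda=0$;
\item $\dim(L\cap\ker\tau)\le a$.
\end{enumerate}
Then $\mtr(G_{p,q})\ge N-\lfloor3p/2\rfloor-a$.
\end{lem}

\begin{proof}
Identify $\R^N$ with $W\oplus H$ and $\R^{2p}$ with $H$. For $v=(v_1,\dots,v_q)\in W$ and $w\in H$, define
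\[
\varphi_j(v,w)=v_j,\qquad\psi_1(v,w)=w,\qquad\psi_2(v,w)=w-\tau v,\qquad\psi_3(v,w)=w-J\tau v .
\]
Let $V$ be admissible for this tuple and let $k=\dim V$. Each $\varphi_j(V)$ lies in a line, so there is a sum of lines $L$ with $v\in L$ for all $(v,w)\in V$.

For $i=2,3$, the space $V_i=V\cap\ker\psi_i$ has dimension at least $k-p$. The kernel of $\psi_1$ on $V_i$ consists of pairs $(v,0)$ with $v\in L\cap\ker\tau$, so $\dim\psi_1(V_i)\ge k-p-a$ by (b). We have $\psi_1(V_2)\subseteq\Lambda$ and $\psi_1(V_3)\subseteq J\Lambda$. By (a), these two subspaces of $\psi_1(V)$ meet only in zero, and hence
\[
2(k-p-a)\le\dim\psi_1(V)\le p .
\]
So every admissible subspace has dimension at most $\lfloor3p/2\rfloor+a$. The claim follows from Lemma~\ref{lem:dictionary}.
\end{proof}

\begin{thm}\label{thm:main}
The typical ranks of $G_{p,p}$ are exactly the integers from $\lceil(5p-\sqrt p)/2\rceil$ to $\lceil5p/2\rceil$.
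\end{thm}

\begin{proof}
Here $N=4p$, and Proposition~\ref{prop:gcr} gives the smallest typical rank. Identify $(\R^2)^p$ with $\C^p$. Take $W=H=\C^p$, let $\tau$ be the identity, and let $J$ be multiplication by $\sqrt{-1}$. A real line $\ell\subset\C$ satisfies $\ell\cap J\ell=0$, so $L\cap JL=0$ for every sum of lines. Thus Lemma~\ref{lem:real} applies with $a=0$. Together with Lemma~\ref{lem:easy} it gives $\mtr(G_{p,p})=4p-\lfloor3p/2\rfloor=\lceil5p/2\rceil$.
\end{proof}

\begin{exm}
The proof exhibits an open set on which the largest typical rank is needed. For the tuple used there, take the components of $\beta$ to be
\[
y_0=\re v,\qquad y_1=\re w,\qquad y_2=\im(w-v),\qquad y_3=\re(w-Jv).
\]
The remaining real and imaginary parts are the components of $\alpha$:
\begin{align*}
\im v&=-y_1+y_3, & \im w&=-y_1+y_2+y_3,\\
\re(w-v)&=-y_0+y_1, & \im(w-Jv)&=-y_0-y_1+y_2+y_3 .
\end{align*}
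So the corresponding partial matrix is
\[
A_p=\begin{pmatrix}
\diag(?,\dots,?)&-I&0&I\\
0&?&I&I\\
-I&I&?&0\\
-I&-I&I&?
\end{pmatrix},
\]
where all blocks are $p\times p$ and the first block is specified to be zero off its diagonal. By Lemma~\ref{lem:dictionary}, no real partial matrix near $A_p$ has a real completion of rank less than $5p/2$. In particular, a generic small real perturbation of $A_9$ has complex completion rank $21$ and real completion rank $23$. For $p=1$, a completion of rank $2$ would need an upper left entry $x$ with $x^2=-1$. This is the classical problem of finding a transversal to four lines in space; see \cite{FM1} for its version with four larger subspaces.
\end{exm}

\begin{cor}\label{cor:interval}
For all $g\ge1$ and $r\ge(2g-1)(5g-3)$ there is a block pattern whose typical ranks are exactly $r,r+1,\dots,r+g$.
\end{cor}

\begin{proof}
For $r=(2g-1)(5g-3)$, use Theorem~\ref{thm:main} with $p=(2g-1)^2$. Adding one fully specified row and one fully specified column raises every typical rank by one, as a Schur complement shows \cite[Lemma 3.1]{DK}.
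\end{proof}

\section{Bounding the typical ranks of a block pattern}\label{sec:bounds}

This section shows that the square root in Theorem~\ref{thm:main} cannot be improved within block patterns. We first prove that adding $w$ edges to any bipartite graph raises its generic completion rank by at most $\sqrt w$ (Lemma~\ref{lem:edges}). Next we show that a block pattern with even block sizes has at most two typical ranks (Proposition~\ref{prop:even}). The bound then follows by rounding the block sizes.

The degeneration in the first proof is the one behind bipartite algebraic shifting; compare \cite{KNN}.

\begin{lem}\label{lem:edges}
If $G'=(R\cup C,E')$ is obtained from a bipartite graph $G=(R\cup C,E)$ by adding $w$ edges, then $\gcr(G')\le\gcr(G)+\lfloor\sqrt w\rfloor$.
\end{lem}

\begin{proof}
Put $g=\lfloor\sqrt w\rfloor$, and choose $X$ and $Y$ for $G$ and $r=\gcr(G)$ as in Lemma~\ref{lem:tangent}. The space $S=\C^{E'}\cap(X\otimes Y)$ meets $\C^E$ only in zero, so $s=\dim S\le w$. It suffices to find $X'\subseteq X$ and $Y'\subseteq Y$ of codimension at most $g$ with $S\cap(X'\otimes Y')=0$.

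Suppose there are none. Then $X$ and $Y$ have dimension greater than $g$. Consider the $s$-dimensional subspaces of $X\otimes Y$ that meet every such $X'\otimes Y'$ non-trivially. They form a non-empty Zariski closed subset of a Grassmannian, invariant under $\GL(X)\times\GL(Y)$. Choose bases $(e_i)$ of $X$ and $(f_j)$ of $Y$. By the Borel fixed point theorem, this subset contains a subspace $S_0$ fixed by all pairs of invertible upper triangular matrices. Such a subspace is spanned by tensors $e_i\otimes f_j$, and the set of their index pairs is closed under decreasing either index. Now $S_0$ meets the span of the $e_i\otimes f_j$ with $i,j>g$, so it contains one of them. Hence $s\ge(g+1)^2>w$, a contradiction.
\end{proof}

The next proposition combines two known tools. One is the saturation property of generic subrepresentations of quivers \cite{Sch,DW}. The other is the observation of Feh\'er and Matszangosz that a real Schubert problem with doubled dimensions is controlled by the complex problem of half the size; see \cite{FM2} and \cite[Proposition 7.1]{Mat}. We include the argument because our solution sets may have positive dimension.

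\begin{prop}\label{prop:even}
If all block sizes of a block pattern $G$ are even, then $\mtr(G)\le\gcr(G)+1$.
\end{prop}

\begin{proof}
In this proof $G$ has block sizes $(2a_i,2b_i)$ and $2n$ columns. Let $G_0$ be the block pattern with block sizes $(a_i,b_i)$, and let $k$ be the largest integer with $\gcr(G)\le2n-2k$. By Lemma~\ref{lem:dictionary}, every complex $G$-tuple has an admissible subspace of dimension $2k$, and it suffices to prove the same for real $G$-tuples.

\emph{Step 1: every complex $G_0$-tuple has an admissible subspace of dimension $k$.}
Consider the quiver with one source and an arrow from it to each of $t$ sinks. Put $\mu=(k;b_1,\dots,b_t)$ and $\nu=(n-k;a_1,\dots,a_t)$. A $G_0$-tuple is a representation of dimension $\mu+\nu$. It has an admissible subspace of dimension $k$ exactly when it has a subrepresentation of dimension $\mu$. The same holds for $G$ with $2k$, $2\mu$, and $2\nu$.

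We use two results of Schofield \cite[Theorems 3.3 and 5.4]{Sch}, which hold for all dimension vectors. Write $\ext(\mu,\nu)$ for the dimension of $\operatorname{Ext}^1$ between general representations of dimensions $\mu$ and $\nu$. First, every complex representation of dimension $\mu+\nu$ has a subrepresentation of dimension $\mu$ if and only if $\ext(\mu,\nu)=0$. Second,
\[
\ext(\mu,\nu)=\max_{\mu'}\bigl(-\langle\mu',\nu\rangle\bigr)=\max_{\nu'}\bigl(-\langle\mu,\nu'\rangle\bigr).
\]
Here $\langle\cdot,\cdot\rangle$ is the bilinear Euler form, $\mu'$ runs over the dimensions of subrepresentations of a general representation of dimension $\mu$, and $\nu'$ runs over the dimensions of quotients of a general representation of dimension $\nu$. The first maximum is homogeneous in $\nu$ and the second in $\mu$. So $4\ext(\mu,\nu)=\ext(2\mu,2\nu)=0$, which proves Step 1.

\emph{Step 2: a top Chern class is non-zero.}
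Let $Y=\Gr_k(\C^n)\times\prod_i\Gr_{b_i}(\C^{a_i+b_i})$. Let $\mathcal S$ be the tautological subbundle of the first factor, and let $\mathcal Q_i$ be the tautological quotient bundles of the others. A complex $G_0$-tuple defines a section of $\mathcal E=\bigoplus_i\Hom(\mathcal S,\mathcal Q_i)$, which vanishes at $(V,Z_1,\dots,Z_t)$ exactly when $\varphi_i(V)\subseteq Z_i$ for all $i$. These sections generate $\mathcal E$, and each has a zero by Step 1. The zero locus of a general one is therefore a non-empty smooth subvariety of the expected codimension. As $Y$ is projective, its class $c_{\mathrm{top}}(\mathcal E)$ is non-zero in $H^*(Y;\Q)$.

\emph{Step 3: the corresponding real Euler class is non-zero.}
Let $Y'=\Gr_{2k}(\R^{2n})\times\prod_i\Gr_{2b_i}(\R^{2a_i+2b_i})$, and define the real bundles $\mathcal S'$, $\mathcal Q_i'$, and $\mathcal E'$ in the same way. The classical description of the rational cohomology of even real Grassmannians (see \cite{FM2}) gives a ring isomorphism
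\[
\kappa\colon H^*(Y;\Q)\to H^*(Y';\Q)
\]
that sends the Chern classes $c_j(\mathcal S)$ and $c_j(\mathcal Q_i)$ to the Pontryagin classes $p_j(\mathcal S')$ and $p_j(\mathcal Q_i')$. Pass to a finite cover of $Y'$ on which $\mathcal S'$ and the $\mathcal Q_i'$ are oriented. The pullback is injective on rational cohomology.

If two oriented plane bundles have Euler classes $x$ and $y$, then their real tensor product has Euler class $\pm(y^2-x^2)$, and their first Pontryagin classes are $x^2$ and $y^2$. By the splitting principle, the Euler class of $\Hom(\mathcal S',\mathcal Q_i')$ is, up to sign, the product of the differences between the Pontryagin roots of $\mathcal Q_i'$ and those of $\mathcal S'$. The top Chern class of $\Hom(\mathcal S,\mathcal Q_i)$ is the same expression in Chern roots. So on the cover, the Euler class of $\mathcal E'$ is the pullback of $\pm\kappa(c_{\mathrm{top}}(\mathcal E))$, which is non-zero. Hence every continuous section of $\mathcal E'$ has a zero. For the section defined by a real $G$-tuple, a zero gives an admissible subspace of dimension $2k$.
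\end{proof}

\begin{thm}\label{thm:upper}
If $G$ is a block pattern with $\gcr(G)\le r$, then $\mtr(G)\le r+4\sqrt r+3$.
\end{thm}

\begin{proof}
Deleting a vertex preserves the hypotheses. By Lemma~\ref{lem:basic}(c) we may therefore assume that $G$ is non-empty and that all degrees exceed $r$. In particular $r\ge1$. After transposing we have $r<m\le n$. Put $x=m-r$. Since $\mtr(G)\le m$, we may also assume that $x>4\sqrt r$.

The rows in $R_i$ have more than $r$ common neighbors and $G$ contains no $K_{r+1,r+1}$, so $a_i\le r$ for all $i$. Every column thus has degree at least $x$. Lemma~\ref{lem:basic}(d) gives $nx\le|E|<2rn$, so $m<3r$.

Call a block \emph{tall} if $a_i>x/2$. There are fewer than $2m/x<\frac32\sqrt r$ tall blocks. A column $c$ in a block that is not tall has $\deg c-r=x-a_i\ge x/2$. All terms of the sum
\[
\sum_{c\in C}(\deg c-r)=|E|-rn\le rx
\]
are positive, so at most $2r$ columns lie in blocks that are not tall.

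We now make all block sizes even. For each odd $a_i$, move one row of $R_i$ to a new block that has no columns, so that this row becomes fully specified. For each odd $b_i$, move one column of $C_i$ to a second new block that has no rows. Each row moved from a tall block raises the generic completion rank by at most one, by Lemma~\ref{lem:basic}(a) and (b). All other moves together add at most $2r+m<5r$ edges, so they raise it by at most $\sqrt{5r}$, by Lemma~\ref{lem:edges}. Finally, append at most one row and one column to make the sizes of the two new blocks even. The resulting block pattern $G'$ contains $G$, and Proposition~\ref{prop:even} gives
\[
\mtr(G)\le\mtr(G')\le\gcr(G')+1\le r+\tfrac32\sqrt r+\sqrt{5r}+3\le r+4\sqrt r+3.\qedhere
\]
\end{proof}

\section{Diagonal and nearly diagonal patterns}\label{sec:diagonal}

The graph $G_{p,p}$ has about $3p^2$ unspecified entries and about $\sqrt p/2$ typical ranks. In this section we take $q$ proportional to $p^2$. This keeps the number of unspecified entries of order $p^2$ and makes the number of typical ranks proportional to $p$. We then turn to the unspecified diagonal.

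\subsection{Nearly diagonal patterns}

Give $(\R^2)^q$ the coordinates $(y_j,z_j)$ and the symplectic form $\omega=\sum_j dy_j\wedge dz_j$. Every sum of lines is isotropic for $\omega$. We will obtain the map $\tau$ of Lemma~\ref{lem:real} by symplectic reduction along the following subspace.

\begin{lem}\label{lem:isotropic}
Let $p\le q\le gp$ for a positive integer $g$. There is an isotropic subspace $K\subseteq(\R^2)^q$ of dimension $q-p$ such that $\dim(K\cap L)<g$ for every sum of lines $L$.
\end{lem}

\begin{proof}
For a real symmetric $q\times q$ matrix $S$ and a real $p\times q$ matrix $B$ of rank $p$, the subspace $K=\{(y,z):z=Sy,\ By=0\}$ is isotropic of dimension $q-p$. Suppose that $\dim(K\cap L)\ge g$ for some $L=\ell_1\oplus\dots\oplus\ell_q$. Let $I$ be the set of those $j$ for which $\ell_j$ has an equation $z_j=d_jy_j$. The other lines have the equation $y_j=0$. Projecting $K\cap L$ to the $y$-coordinates, we find a subspace $Y\subseteq\R^I$ of dimension $g$ with
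\[
(S_I-\diag(d))\,Y=0\qquad\text{and}\qquad B_IY=0 .
\]
Here $S_I$ is the principal submatrix of $S$ on $I$, and $B_I$ consists of the columns of $B$ in $I$.

Fix $I$ and put $h=|I|\le q$. For fixed $d$ and $Y$, these equations define an affine space of pairs $(S,B)$ of codimension $gh-\binom g2+gp$. The pairs $(d,Y)$ form a manifold of dimension $h+g(h-g)$. So the pairs $(S,B)$ that satisfy the equations for some $(d,Y)$ form a semialgebraic set of codimension at least
\[
gh-\binom g2+gp-h-g(h-g)=gp-h+\binom{g+1}2>0 .
\]
There are finitely many sets $I$, so almost every pair $(S,B)$ gives a suitable $K$.
\end{proof}

\begin{prop}\label{prop:near}
For every $g\ge1$, the graph $G_{16g,16g^2}$ has $(28g)^2$ unspecified entries and at least $g+2$ typical ranks.
\end{prop}

\begin{proof}
Let $p=16g$ and $q=16g^2=gp$. The number of unspecified entries is $3p^2+q=784g^2$, and the generic completion rank is $N-26g$ by Proposition~\ref{prop:gcr}.

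Take $K$ from Lemma~\ref{lem:isotropic}. Its $\omega$-orthogonal complement $W$ contains $K$ and has dimension $p+q$. The form $\omega$ induces a symplectic form $\bar\omega$ on the $2p$-dimensional space $H=W/K$. Let $\tau\colon W\to H$ be the quotient map. Using a symplectic basis, choose an automorphism $J$ of $H$ with $\bar\omega(w,Jw)>0$ for all $w\ne0$.

If $L$ is a sum of lines, then $\Lambda=\tau(L\cap W)$ is isotropic. It cannot contain both $w$ and $Jw$ for a non-zero $w$, so $\Lambda\cap J\Lambda=0$. Also $\dim(L\cap\ker\tau)\le g-1$ by the choice of $K$. By Lemma~\ref{lem:real}, the maximal typical rank is at least $N-24g-(g-1)$, which exceeds the generic completion rank by $g+1$.
\end{proof}

\begin{thm}\label{thm:unknowns}
The largest number $T(u)$ of typical ranks of a bipartite graph with at most $u$ unspecified entries satisfies $\frac1{28}\sqrt u<T(u)\le\sqrt u+1$.
\end{thm}

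\begin{proof}
By Lemma~\ref{lem:basic}(d), such a graph has $\min\{m,n\}-\gcr(G)\le\sqrt u$. Since no typical rank exceeds $\min\{m,n\}$, the upper bound follows. The lower bound is trivial for $u<784$. For $u\ge784$, apply Proposition~\ref{prop:near} with $g=\lfloor\sqrt u/28\rfloor$.
\end{proof}

\subsection{The unspecified diagonal}

For the block pattern with $N$ blocks of size $(1,1)$, a complex structure still forces a second typical rank. The argument is a dimension count modulo a circle action, of the kind used in phase retrieval \cite{CEHV}.

\begin{prop}\label{prop:crown}
Let $k\ge2$ be even and let $N=k^2$. Then $N-k$ and $N-k+1$ are both typical ranks of $N\times N$ matrices with unspecified diagonal.
\end{prop}

\begin{proof}
The generic completion rank is $N-k$ \cite[Proposition 5.7]{BBS}. By Lemma~\ref{lem:dictionary}, it suffices to find a real tuple with no admissible subspace of dimension $k$. Identify $\R^N$ with $\C^{N/2}$ and $\R^2$ with $\C$, and let $J$ be multiplication by $\sqrt{-1}$. Let $\Phi$ be the real vector space of tuples whose maps $\varphi_1,\dots,\varphi_N$ are complex linear. Consider the semialgebraic set
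\[
Z=\{(V,\varphi)\in\Gr_k(\R^N)\times\Phi:\ V\cap JV=0\text{ and $V$ is admissible for }\varphi\}.
\]
If $V\cap JV=0$, then every real linear map $V\to\C$ extends to a complex linear map on $\C^{N/2}$. The real linear maps $V\to\C$ of rank at most one have codimension $k-1$. Hence
\[
\dim Z=k(N-k)+\dim\Phi-N(k-1)=\dim\Phi .
\]
If $(V,\varphi)$ lies in $Z$, then so does $(\lambda V,\varphi)$ for every complex $\lambda$ of absolute value one. Since $V\cap JV=0$, we have $\lambda V=V$ only for $\lambda=\pm1$. So every non-empty fiber of $Z\to\Phi$ has positive dimension, and the image has dimension less than $\dim\Phi$.

Choose $\varphi$ outside this image such that the $\varphi_j$ have no common kernel. Suppose that $V$ is admissible of dimension $k$. Each $\varphi_j(V\cap JV)$ is a complex subspace of a real line, so it is zero. Thus $V\cap JV=0$ and $(V,\varphi)\in Z$, contrary to the choice of $\varphi$.
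\end{proof}

\end{document}
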